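\documentclass[reqno]{amsart}
\usepackage[left=1in,right=1in,top=1in,bottom=1in]{geometry}
\usepackage{microtype}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\brho}{\boldsymbol{\rho}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\tr}{\mathsf{T}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\inv}{\langle -1 \rangle}
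\newcommand{\qqand}{\qquad\text{and}\qquad}

\begin{document}

\title[Bi-Free Transforms for Arbitrary Polynomials]{Bi-Free Transforms for Arbitrary Polynomials \\ and Orders of Multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a chain rule that computes the $(\ell,r)$-cumulants of arbitrary left and right polynomials in bi-free pairs, with amalgamation over any algebra and with no condition on the means. It contains the bi-free partial $S$- and $T$-transform identities, gives a determinant formula for products taken in any two orders, and gives an operator-valued opposite $S$-transform. For polynomials that read each variable once, we determine all identities between the resulting two-band convolutions.
\end{abstract}

\maketitle

\section{Introduction}

Bi-free probability, which originates in Voiculescu's paper \cite{V2014}, concerns the joint behaviour of operators acting on the left and on the right of a reduced free product. Among its main computational tools are the partial transforms, which encode the two-band moments $\varphi(a^kb^l)$ of a pair $(a,b)$. Sums are handled by the partial $R$-transform of \cite{V2016-1}. If $(a_1,b_1)$ and $(a_2,b_2)$ are bi-free and the variables being multiplied have non-zero means, the partial $S$- and $T$-transforms of \cite{V2016-2} satisfy
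\begin{align}
S_{a_1a_2,b_1b_2}=S_{a_1,b_1}S_{a_2,b_2} \qqand T_{a_1+a_2,b_1b_2}=T_{a_1,b_1}T_{a_2,b_2}. \label{eq:known}
\end{align}
Skoufranis \cite{S2016-1} proved (\ref{eq:known}) by means of $(\ell,r)$-cumulants, and observed that $(a_1a_2,b_2b_1)$ has a different distribution. Huang and Wang \cite{HW2018} found a multiplicative transform $S^{\op}$ for this second product. Subordination formulae appear in \cite{BBGS2018,G2017}, and operator-valued $R$-, $S$- and $T$-transforms in \cite{S2016-2}. Whether $S^{\op}$ extends to the operator-valued setting is considered in \cite{S2018}, which reports that the answer appears to be negative.

Each of these results treats one operation on two pairs, and iterating them does not cover all products. The transforms $S$ and $S^{\op}$ reach only exponentially many of the $n!$ pairs $(a_1\cdots a_n,b_{\sigma(1)}\cdots b_{\sigma(n)})$, and they already miss $(a_1a_2a_3a_4,b_2b_4b_1b_3)$. Our purpose is to replace (\ref{eq:known}) by one rule for
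\[
\big(P(a_1,\ldots,a_n),\ Q(b_1,\ldots,b_n)\big),
\]
where $P$ and $Q$ are arbitrary non-commutative polynomials. This rule, Theorem \ref{thm:chain}, holds with amalgamation, needs no assumption on the means, and applies to all joint moments. It consists of a matrix fixed point equation for each marginal, followed by a single \emph{linear} system. For products with non-zero means it becomes
\begin{align}
S_{a_1\cdots a_n,\,b_{\sigma(1)}\cdots b_{\sigma(n)}}(z,w)=\frac{\det\big(I+\Lambda(\one\one^\tr-C)\big)}{\det(I-\Lambda C)},
\qquad C_{ij}=\frac{\epsilon_{ij}\epsilon'_{ij}+w\epsilon_{ij}+z\epsilon'_{ij}}{1+z+w}. \label{eq:order}
\end{align}
Here $\Lambda=\diag(S_{a_i,b_i}(z,w)-1)$, $\one$ is the column of ones, and $\epsilon_{ij}$ (respectively $\epsilon'_{ij}$) is $1$ if the factor with index $i$ stands before the factor with index $j$ in the left (respectively right) product, and $0$ otherwise.

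After the preliminaries of Section \ref{sec:prelim}, we prove the chain rule in Section \ref{sec:chain}. We deduce that $S^{\op}$ does have an operator-valued extension, with values in triangular matrices. Section \ref{sec:scalar} treats read-once polynomials, a class containing every expression in sums and products in which each variable is written once. For these the chain rule is a scalar formula, which yields (\ref{eq:order}), and we show that the class is maximal for that formula. Section \ref{sec:identities} determines when the order of multiplication matters. Two read-once operations give the same two-band convolution if and only if they differ by simultaneous reversals of common subexpressions. Moreover, up to affine changes of variables, the only such operations with a linearizing scalar transform are those belonging to $R$, $T$, $S$ and $S^{\op}$. We do not classify the identities between general polynomials.

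Several earlier ideas enter the proofs. Evaluating transforms of $\diag(a,b)$ on upper triangular $2\times 2$ matrices comes from \cite{BBGS2018} and is also used in \cite{G2017}. Our networks are a form of the linearization method, familiar in free probability from \cite{BMS2017} and in systems theory from \cite{BGM2005}. For two-band moments, linearization could also be combined with the matrix-valued additive results of \cite{S2016-2,BBGS2018}, although we know of no place where this is carried out. Section \ref{sec:identities} relies on the description of matrices with equal principal minors in \cite{CGGR2025}.

\section{Background and Preliminaries}
\label{sec:prelim}

All series are formal. The variables $z$ and $w$ commute with everything, and multilinear maps are extended to power series coefficientwise.

\subsection{Free and Bi-Free Transforms}

For elements $a,b$ of a non-commutative probability space $(\A,\varphi)$, let $\kappa_k(a)$ be the $k^{\mathrm{th}}$ free cumulant of $a$. Let $\kappa_{k,l}(a,b)$ be the $(\ell,r)$-cumulant of $k$ left entries $a$ followed by $l$ right entries $b$. Put
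\[
R_a(z)=\sum_{k\geq1}\kappa_k(a)z^{k-1},\qquad c_a(z)=zR_a(z),\qquad K_{a,b}(z,w)=\sum_{k,l\geq1}\kappa_{k,l}(a,b)z^kw^l.
\]
The triple $(R_a,R_b,K_{a,b})$ carries the same information as the \emph{two-band distribution} $(\varphi(a^kb^l))_{k,l\geq0}$. When the relevant means are non-zero, $c_a$ and $c_b$ have compositional inverses, and $S_a(z)=c_a^{\inv}(z)/z$. With $\Theta=K_{a,b}(c_a^{\inv}(z),c_b^{\inv}(w))$, \cite[Propositions 3.2 and 4.2]{S2016-1} and \cite[Proposition 2.5]{S2018} give
\begin{align}
T_{a,b}=1+\frac1w K_{a,b}\big(z,c_b^{\inv}(w)\big),\qquad S_{a,b}=1+\frac{1+z+w}{zw}\Theta,\qquad S^{\op}_{a,b}=\frac{1+\Theta/z}{1+\Theta/w}. \label{eq:transforms}
\end{align}

\subsection{Bi-Freeness with Amalgamation}
\label{sub:amalg}

Let $B$ be a unital complex algebra. A $B$-$B$-non-commutative probability space is a unital algebra $\A$, with commuting unital embeddings $b\mapsto\sL_b$ of $B$ and $b\mapsto \sR_b$ of $B^{\op}$, and a unital linear map $E:\A\to B$ such that
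\begin{align}
E(\sL_b\sR_dZ)=bE(Z)d \qqand E(Z\sL_b)=E(Z\sR_b). \label{eq:BB}
\end{align}
The left algebra $\A_\ell$ is the commutant of the $\sR_b$, and the right algebra $\A_r$ is the commutant of the $\sL_b$. Both $\A_\ell$ and $\A_r^{\op}$ contain $B$, and $E$ is a conditional expectation on each. We write $Z\cdot b$ for the product in these two algebras. Thus $Z\cdot b=Z\sL_b$ for a left operator and $Z\cdot b=\sR_bZ$ for a right operator.

A map $\chi$ from a finite set of integers to $\{\ell,r\}$ defines an order $\prec$ on that set: first $\chi^{-1}(\ell)$ in increasing order, then $\chi^{-1}(r)$ in decreasing order. The lattice $BNC(\chi)$ consists of the partitions that are non-crossing for $\prec$. We use the following facts from \cite{CNS2015-2}; see also \cite[Section 2, especially Remark 2.7]{S2016-2}, and \cite{CNS2015-1} for $B=\bC$.

The moment function $E_\pi(Z_1,\ldots,Z_k)$ equals $E(Z_1\cdots Z_k)$ when $\pi$ has one block. In general it is computed by the nesting rules of operator-valued free probability, applied in the order $\prec$. That is, it is multiplicative over consecutive $\prec$-intervals that are unions of blocks, and such an interval in the interior, with value $b$, may be deleted on replacing its $\prec$-predecessor $Z$ by $Z\cdot b$. The $(\ell,r)$-cumulant is $\kappa_\chi=\sum_{\pi\in BNC(\chi)}\mu(\pi,1_\chi)E_\pi$, where $\mu$ is the M\"obius function. Pairs $(X_i,Y_i)\in\A_\ell\times\A_r$ are bi-free over $B$ if and only if all mixed $(\ell,r)$-cumulants of the faces they generate vanish.

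\subsection{Networks}

Let $P\in\bC\langle x_1,\ldots,x_n\rangle$, and let $P^{\op}$ be obtained by reversing each monomial. A \emph{network} for $P$ consists of a finite totally ordered set $V$ of vertices, each with a label in $\{1,\ldots,n\}$, a strictly upper triangular complex $V\times V$ matrix $N$, a row $u$ and a column $v$, such that
\[
P=P(0)+u\xx(1-N\xx)^{-1}v.
\]
Here $\xx$ is diagonal, with entry $x_i$ at each vertex of label $i$. Transposing gives a network for $P^{\op}$. For a matrix $\xi$ we put
\begin{align}
H(\xi)=(1-N\xi)^{-1}N,\qquad p(\xi)=(1-N\xi)^{-1}v,\qquad q(\xi)=u(1-\xi N)^{-1}. \label{eq:Hpq}
\end{align}

The next lemma is a standard realization argument. For a word $\omega$, define $P_\omega$ by letting $\omega P_\omega$ be the sum of the terms of $P$ that begin with $\omega$.

\begin{lem}
\label{lem:network}
Let $\mathcal V_i$ be the span of the polynomials $P_{\omega x_i}$. Then $P$ has a network with $\dim\mathcal V_i$ vertices of label $i$ for each $i$, and no network for $P$ has fewer.
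\end{lem}
\begin{proof}
Choose bases of the $\mathcal V_i$ adapted to the filtration by degree, and list all their elements in a column $\mathbf f$ in order of non-increasing degree. If $f$ is $P$ or a basis element, then $f=f(0)+\sum_jx_jf_{x_j}$, where $f_{x_j}\in\mathcal V_j$ has smaller degree than $f$. Hence $P=P(0)+u\xx\mathbf f$ and $\mathbf f=v+N\xx\mathbf f$ with $N$ strictly upper triangular. Conversely, in any network $\mathcal V_i$ lies in the span of the entries of $(1-N\xx)^{-1}v$ of label $i$.
\end{proof}

We call $P$ \emph{read-once} if $\dim\mathcal V_i\leq1$ for all $i$. Adding isolated vertices, we then take one vertex of each label and identify vertices with labels. Let $\xi=(\xi_1,\ldots,\xi_n)$ be a tuple of scalars or scalar power series, viewed also as a diagonal matrix. Expanding in $\xx$ gives
\begin{align}
P(\xi+x)=P(\xi)+q(\xi)\,\xx\,(1-H(\xi)\xx)^{-1}p(\xi). \label{eq:shift}
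\end{align}
So translates of read-once polynomials are read-once. Replacing a vertex by a network now shows that the class is closed under substituting a read-once polynomial in new variables for a variable. It therefore contains all expressions in sums, products and scalars in which each variable is written once. It also contains others, such as $x_1x_2+x_3x_2+x_3x_4$.

For any polynomial $P$, let $\partial_iP(\xi)$ and $\partial_{ij}P(\xi)$ be the coefficients of $x_i$ and $x_ix_j$ in $P(\xi+x)$. Call $\xi$ \emph{regular} for $P$ if no $\partial_iP(\xi)$ is zero. For regular $\xi$, and for any $n\times n$ matrix $M$, set
\[
m^P_{ij}(\xi)=\frac{\partial_{ij}P(\xi)}{\partial_iP(\xi)\,\partial_jP(\xi)} \qqand W_M(t_1,\ldots,t_n)=\sum_{k\geq1}\sum_{i_1,\ldots,i_k}t_{i_1}M_{i_1i_2}t_{i_2}\cdots M_{i_{k-1}i_k}t_{i_k}.
\]
If $P$ is read-once, (\ref{eq:shift}) shows that $\partial_iP=q_ip_i$ and $\partial_{ij}P=q_iH_{ij}p_j$. At a regular point it follows that $H_{ij}=p_i\,m^P_{ij}\,q_j$ and
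\begin{align}
P(\xi+x)=P(\xi)+W_{m^P(\xi)}\big(\partial_1P(\xi)x_1,\ldots,\partial_nP(\xi)x_n\big). \label{eq:normal}
\end{align}

\subsection{Triangular Matrices}

Fix a finite set $\Omega$ of integers and a map $\chi:\Omega\to\{\ell,r\}$. We order $\Omega=\Omega_\ell\sqcup\Omega_r$ by $\prec$ and call its elements \emph{times}. For two-band moments it suffices to take $\Omega=\{1,2\}$ and $\chi=(\ell,r)$.

A \emph{timed set} is a finite totally ordered set $U$ with a non-decreasing map $\theta:U\to\Omega$. It splits as $U_\ell\sqcup U_r$. Let $\T(U)$ be the algebra of $U\times U$ matrices $G$ over $B[[z,w]]$ such that $G_{\alpha\beta}=0$ whenever $\theta(\beta)\prec\theta(\alpha)$, and such that the constant term of $G$ is upper triangular. Let $\N(U)$ be the ideal in which the constant term is strictly upper triangular.

Number $U$ consecutively, and give a term $bz^iw^j$ in position $(\alpha,\beta)$ the \emph{weight} $(i+j)|U|+\beta-\alpha$. Weights add under matrix multiplication, are non-negative in $\T(U)$, and are positive in $\N(U)$. This makes the series below converge coefficientwise. Call a self-map of $\T(U)$ or $\N(U)$ a \emph{contraction} if it strictly raises the least weight occurring in a difference. A contraction has exactly one fixed point.

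\section{The Bi-Free Chain Rule}
\label{sec:chain}

Let $s_1\preceq\cdots\preceq s_k$ be times and let $Z_j\in\A_{\chi(s_j)}$. To \emph{fold} the tuple $(Z_1,\ldots,Z_k)$ is to list its entries by increasing $s_j$ in the usual order of the integers, where left entries of equal time keep their order and right entries of equal time are reversed. Reading the folded tuple in its own order $\prec$ returns $(Z_1,\ldots,Z_k)$. Write $\kappa^{s_1,\ldots,s_k}(Z_1,\ldots,Z_k)$ for the $(\ell,r)$-cumulant of the folded tuple.

\begin{defn}
\label{defn:R}
Let $(X,Y)\in\A_\ell\times\A_r$ and let $U$ be a timed set. Put $Z_\alpha=X$ for $\alpha\in U_\ell$ and $Z_\alpha=Y$ for $\alpha\in U_r$. For $G\in\N(U)$ define $\RR_{X,Y}(G)\in\T(U)$ by
\[
\RR_{X,Y}(G)_{\alpha\beta}=\sum_{k\geq1}\ \sum_{\alpha=\alpha_1,\ldots,\alpha_k=\beta}\kappa^{\theta(\alpha_1),\ldots,\theta(\alpha_k)}\big(Z_{\alpha_1}\cdot G_{\alpha_1\alpha_2},\ldots,Z_{\alpha_{k-1}}\cdot G_{\alpha_{k-1}\alpha_k},Z_{\alpha_k}\big),
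\]
where the inner sum is over sequences with non-decreasing times.
\end{defn}

Such a sequence passes from $U_\ell$ to $U_r$ at most once. Hence, in block form,
\begin{align}
\RR_{X,Y}\begin{pmatrix}b&c\\0&d\end{pmatrix}=\begin{pmatrix}R_X(b)&\Gamma_{X,Y}(b,c,d)\\0&R_Y(d)\end{pmatrix}, \label{eq:block}
\end{align}
where $\Gamma_{X,Y}$ is linear in $c$. The diagonal blocks are the usual matricial $R$-transforms of $X\in\A_\ell$ and $Y\in\A_r^{\op}$.

\begin{rem}
If $B=\bC$, $\chi=(\ell,r)$ and $U=\Omega$, then $zw\,\Gamma_{X,Y}(z,1,w)=K_{X,Y}(z,w)$. For general $B$ and $\chi$, take $U=\Omega$ and let $G$ be supported on the superdiagonal. The top right entry of $\RR_{X,Y}(G)$ is then the cumulant $\kappa_\chi$ of $X$ and $Y$, with arbitrary elements of $B$ inserted. As $\chi$ varies, these transforms therefore determine the whole joint $B$-distribution.
\end{rem}

Let $P$ and $Q$ be complex non-commutative polynomials in $n$ variables. Choose networks $(V,N,u,v)$ for $P$ and $(V',N',u',v')$ for $Q^{\op}$. Let $U$ be the timed set with $U_\ell=\Omega_\ell\times V$ and $U_r=\Omega_r\times V'$, each ordered lexicographically and timed by its first coordinate. We tensor $N,u,v$ with the identity matrix on $\Omega_\ell$, and $N',u',v'$ with that on $\Omega_r$, without changing notation. For a matrix $G$, let $G_{[i]}$ be its submatrix on the rows and columns of label $i$. The symbol $\bigoplus_i$ reassembles such submatrices, with zeros between different labels.

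\begin{thm}
\label{thm:chain}
Let $(X_1,Y_1),\ldots,(X_n,Y_n)$ be bi-free over $B$, let $X=P(X_1,\ldots,X_n)$ and $Y=Q(Y_1,\ldots,Y_n)$, and let $\zeta=\left(\begin{smallmatrix}b&c\\0&d\end{smallmatrix}\right)\in\N(\Omega)$. There are unique $\rho\in\T(U_\ell)$ and $\rho'\in\T(U_r)$ such that
\begin{align}
\rho=\bigoplus_iR_{X_i}(G_{[i]}),\quad G=H+pbq,\qquad\quad \rho'=\bigoplus_iR_{Y_i}(G'_{[i]}),\quad G'=H'+p'dq', \label{eq:marginal}
\end{align}
where $H,p,q$ and $H',p',q'$ are given by (\ref{eq:Hpq}) at $\rho$ and $\rho'$ respectively. The linear system
\begin{align}
\eta=\bigoplus_i\Gamma_{X_i,Y_i}\Big(G_{[i]},\ \big(pcq'+H\eta H'+pbq\,\eta H'+H\eta\,p'dq'\big)_{[i]},\ G'_{[i]}\Big) \label{eq:linear}
\end{align}
has a unique solution among the $U_\ell\times U_r$ matrices over $B[[z,w]]$, and
\[
R_X(b)=P(0)+u\rho p,\qquad R_Y(d)=Q(0)+u'\rho'p',\qquad \Gamma_{X,Y}(b,c,d)=q\eta p'.
\]
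\end{thm}

The first step of the proof turns folded cumulants into ordinary $B$-valued free cumulants, for which we refer to \cite{Sp1998}. For $s\in\Omega$, let $\M_s$ be a copy of $\A_\ell$ if $\chi(s)=\ell$, and of $\A_r^{\op}$ if $\chi(s)=r$. Let $\M$ be the algebraic free product of the $\M_s$ with amalgamation over $B$.

\begin{lem}
\label{lem:unfold}
There is a conditional expectation $F:\M\to B$ whose free cumulants satisfy
\[
\kappa^F_k(Z_1,\ldots,Z_k)=\kappa^{s_1,\ldots,s_k}(Z_1,\ldots,Z_k)
\]
whenever $s_1\preceq\cdots\preceq s_k$ and $Z_j\in\M_{s_j}$.
\end{lem}
\begin{proof}
For such a tuple, let $\mathcal E(Z_1,\ldots,Z_k)$ be $E$ applied to the product of the folded tuple. We claim that $\mathcal E$ is balanced over $B$. Two neighbouring left entries are separated in the folded tuple only by right operators, and these commute with $\sL_b$. The argument for two neighbouring right entries is symmetric. Suppose $Z_j$ is the last left entry and $Z_{j+1}$ is the first right entry. Each is the last of its kind in the folded tuple. So the factors $\sL_b$ in $Z_j\sL_b$ and $\sR_b$ in $Z_{j+1}\sR_b$ can be moved to the end of the product, where (\ref{eq:BB}) identifies them. This proves the claim.

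The same commutations and (\ref{eq:BB}) show that $\mathcal E$ is a $B$-bimodule map on $\M_{s_1}\otimes_B\cdots\otimes_B\M_{s_k}$. Its value is unchanged on deleting an entry $1$, or on multiplying together two neighbours of equal time.

Let $\M_s^\circ$ be the kernel of $E$ in $\M_s$. Then $\M$ is the direct sum of $B$ and the bimodules $\M^\circ_{s_1}\otimes_B\cdots\otimes_B\M^\circ_{s_k}$ with $s_j\neq s_{j+1}$. Define $F$ to be the identity on $B$, to be $\mathcal E$ on the summands with $s_1\prec\cdots\prec s_k$, and to be zero on the others. By merging neighbours of equal time and then centring, we obtain $F(Z_1\cdots Z_k)=\mathcal E(Z_1,\ldots,Z_k)$ for all tuples with non-decreasing times.

Subtuples of such a tuple again have non-decreasing times. The nesting rules of Section \ref{sub:amalg} therefore identify $F_\pi$, for each non-crossing $\pi$, with the moment function of the folded tuple at the corresponding bi-non-crossing partition. This correspondence is a lattice isomorphism, so M\"obius inversion finishes the proof.
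\end{proof}

Let $\xx$ be a diagonal matrix over $\M$ indexed by a timed set $U$. Define $\RR_\xx$ by the formula of Definition \ref{defn:R}, using the entries of $\xx$ and the cumulants $\kappa^F_k$. For $\Delta\in\N(U)$ put $\Psi_\xx(\Delta)=F[\xx(1-\Delta\xx)^{-1}]$, with $F$ applied entrywise. We need the usual functional equation of the $R$-transform in the following form.

\begin{lem}
\label{lem:moment}
Let $\Psi=\Psi_\xx(\Delta)$, $G=\Delta+\Delta\Psi\Delta$ and $\xi=\RR_\xx(G)$. Then
\[
\xi=\Psi(1+\Delta\Psi)^{-1},\qquad \Psi=\xi(1-\Delta\xi)^{-1},\qquad G=(1-\Delta\xi)^{-1}\Delta.
\]
\end{lem}
\begin{proof}
Expand the entries of $F[\xx\Delta\xx\cdots\Delta\xx]$ in cumulants and group the partitions by the block containing the first letter. Summed over all lengths, each gap between consecutive letters of this block contributes $G$, and the part after its last letter contributes $1+\Delta\Psi$. Thus $\Psi=\xi(1+\Delta\Psi)$, and the three formulae follow by rearranging.
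\end{proof}

We return to the setting of Theorem \ref{thm:chain}. Put $\mathbf N=N\oplus N'$, $\mathbf u=u\oplus u'$ and $\mathbf v=v\oplus v'$. For $\brho\in\T(U)$, let $\mathbf H,\mathbf p,\mathbf q$ be the corresponding matrices (\ref{eq:Hpq}).

\begin{lem}
\label{lem:fixed}
There is a unique $\brho\in\T(U)$ such that
\begin{align}
\brho=\bigoplus_i\RR_{X_i,Y_i}\big((\mathbf H+\mathbf p\zeta\mathbf q)_{[i]}\big). \label{eq:fixed}
\end{align}
For this solution, $\RR_{X,Y}(\zeta)=(P(0)\oplus Q(0))+\mathbf u\brho\mathbf p$.
\end{lem}
\begin{proof}
Every term in the expansion of $\mathbf H+\mathbf p\zeta\mathbf q$ contains $\mathbf N$ or $\mathbf v\zeta\mathbf u$, and both lie in $\N(U)$. The map $G\mapsto\bigoplus_i\RR_{X_i,Y_i}(G_{[i]})$ does not lower the weight of a difference. Hence the right side of (\ref{eq:fixed}) is a contraction, and there is a unique solution. Cumulants of order at least two vanish when an entry lies in $B$, so we may assume $P(0)=Q(0)=0$.

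Let $\xx$ be the diagonal matrix whose entry at an index of time $s$ and label $i$ is the copy of $X_i$ or $Y_i$ in $\M_s$. Write $\Pi(\xi)=\mathbf u\xi(1-\mathbf N\xi)^{-1}\mathbf v$. The second network represents $Q^{\op}$, and the right algebras carry the opposite product. So $\mathbf y=\Pi(\xx)$ is the diagonal matrix whose entry at $s$ is the copy of $X$ or $Y$ in $\M_s$. Lemma \ref{lem:unfold} and the vanishing of mixed $(\ell,r)$-cumulants give
\begin{align}
\RR_{\mathbf y}=\RR_{X,Y} \qqand \RR_\xx(G)=\bigoplus_i\RR_{X_i,Y_i}(G_{[i]}). \label{eq:split}
\end{align}

The map $\tau\mapsto\zeta-\tau\Psi_{\mathbf y}(\tau)\tau$ is a contraction of $\N(\Omega)$. Let $\tau$ be its fixed point, and put
\[
\Delta=\mathbf N+\mathbf v\tau\mathbf u,\qquad \mathbf G=\Delta+\Delta\Psi_\xx(\Delta)\Delta,\qquad \brho=\RR_\xx(\mathbf G).
\]
Cutting each term of a geometric series at the occurrences of $\mathbf v\tau\mathbf u$ shows, for both $\xi=\xx$ and $\xi=\brho$, that
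\[
\mathbf u\,\xi(1-\Delta\xi)^{-1}\mathbf v=\Pi(\xi)\big(1-\tau\Pi(\xi)\big)^{-1}.
\]
By Lemma \ref{lem:moment} for $\xx$, we conclude that
\[
\Psi_{\mathbf y}(\tau)=\mathbf u\Psi_\xx(\Delta)\mathbf v=\Pi(\brho)\big(1-\tau\Pi(\brho)\big)^{-1}.
\]
Lemma \ref{lem:moment} for $\mathbf y$ now gives $\RR_{\mathbf y}(\zeta)=\Pi(\brho)=\mathbf u\brho\mathbf p$ and $\zeta=(1-\tau\Pi(\brho))^{-1}\tau$.

It remains to check that this $\brho$ solves (\ref{eq:fixed}). Cut the terms of $\mathbf G=\sum_{k\geq0}(\Delta\brho)^k\Delta$ in the same way. Those without $\mathbf v\tau\mathbf u$ sum to $\mathbf H$. The others sum to $\mathbf p(1-\tau\Pi(\brho))^{-1}\tau\mathbf q=\mathbf p\zeta\mathbf q$. Equation (\ref{eq:fixed}) then follows from (\ref{eq:split}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chain}]
Each equation in (\ref{eq:marginal}) has a unique solution, by the contraction argument above. Write $\brho=\left(\begin{smallmatrix}\rho&\eta\\0&\rho'\end{smallmatrix}\right)$. A term contributing to the upper right block of $\mathbf H$, $\mathbf p$, $\mathbf q$ or $\mathbf u\brho\mathbf p$ uses $\eta$ exactly once. Therefore
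\[
\mathbf H=\begin{pmatrix}H&H\eta H'\\0&H'\end{pmatrix},\quad
\mathbf p=\begin{pmatrix}p&H\eta p'\\0&p'\end{pmatrix},\quad
\mathbf q=\begin{pmatrix}q&q\eta H'\\0&q'\end{pmatrix},\quad
\mathbf u\brho\mathbf p=\begin{pmatrix}u\rho p&q\eta p'\\0&u'\rho'p'\end{pmatrix}.
\]
Thus $\mathbf H+\mathbf p\zeta\mathbf q$ has diagonal blocks $G$ and $G'$, and upper right block $pcq'+H\eta H'+pbq\eta H'+H\eta p'dq'$. By (\ref{eq:block}), equation (\ref{eq:fixed}) is equivalent to (\ref{eq:marginal}) together with (\ref{eq:linear}). Lemma \ref{lem:fixed} completes the proof.
\end{proof}

As a first application we construct the operator-valued opposite transform. Suppose $E(X)$ and $E(Y)$ are invertible, so that every value of $\RR_{X,Y}$ is invertible. For $\beta\in\N(\Omega)$, let $\bS_{X,Y}(\beta)\in\T(\Omega)$ be the fixed point of the contraction $S\mapsto\RR_{X,Y}(\beta S)^{-1}$. The map $\beta\mapsto\beta\bS_{X,Y}(\beta)$ is inverse to $\zeta\mapsto\zeta\RR_{X,Y}(\zeta)$, so $\bS_{X,Y}$ determines $\RR_{X,Y}$ on $\N(\Omega)$.

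\begin{cor}
\label{cor:opposite}
Let $(X_1,Y_1)$ and $(X_2,Y_2)$ be bi-free over $B$ with invertible means, and put $\bS_j=\bS_{X_j,Y_j}$. Then
\[
\bS_{X_1X_2,Y_2Y_1}(\beta)=\bS_2(\beta)\,\bS_1\big(\bS_2(\beta)^{-1}\beta\,\bS_2(\beta)\big).
\]
\end{cor}
\begin{proof}
Here $P=Q^{\op}=x_1x_2$, so the same two-vertex network serves on both sides. Put $\rho_j=\brho_{[j]}$. Lemma \ref{lem:fixed} reads
\[
\RR_{X_1X_2,Y_2Y_1}(\zeta)=\rho_1\rho_2,\qquad \rho_1=\RR_{X_1,Y_1}(\rho_2\zeta),\qquad \rho_2=\RR_{X_2,Y_2}(\zeta\rho_1).
\]
Taking $\zeta=0$ shows that the products have invertible means. Now take $\zeta=\beta S$ with $S=\bS_{X_1X_2,Y_2Y_1}(\beta)$, so that $S=\rho_2^{-1}\rho_1^{-1}$. Then $\zeta\rho_1=\beta\rho_2^{-1}$, whence $\rho_2^{-1}=\bS_2(\beta)$. Likewise $\rho_2\zeta=(\rho_2\beta\rho_2^{-1})\rho_1^{-1}$, whence $\rho_1^{-1}=\bS_1(\rho_2\beta\rho_2^{-1})$.
\end{proof}

\begin{rem}
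The identity has the form of Dykema's twisted multiplicativity \cite{D2006}. Gao \cite{G2017} showed that it generally fails for the other product $(X_1X_2,Y_1Y_2)$.

To recover $S^{\op}$, take a scalar pair $(a,b)$, $\chi=(\ell,r)$ and $\beta=\left(\begin{smallmatrix}z&c\\0&w\end{smallmatrix}\right)$. With $\zeta=\beta\bS(\beta)$ we have $\beta=\zeta\RR(\zeta)$ and $\bS(\beta)^{-1}\beta\bS(\beta)=\RR(\zeta)\zeta$. Comparing corners shows that this conjugation multiplies $c$ by
\[
\frac{c_b^{\inv}(w)\,(z+\Theta)}{c_a^{\inv}(z)\,(w+\Theta)}=\frac{S_b(w)}{S_a(z)}\,S^{\op}_{a,b}(z,w).
\]
By Corollary \ref{cor:opposite} these conjugations compose, which gives the multiplicativity of $S^{\op}$ proved in \cite{HW2018}.
\end{rem}

\section{Partial Transforms of Read-Once Polynomials}
\label{sec:scalar}

From now on $B=\bC$. For read-once polynomials, each pair enters the two-band chain rule through a single evaluation of its partial transform.

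\begin{thm}
\label{thm:scalar}
Let $(a_1,b_1),\ldots,(a_n,b_n)$ be bi-free, let $P$ and $Q$ be read-once, and put $a=P(a_1,\ldots,a_n)$ and $b=Q(b_1,\ldots,b_n)$. Let $\rho\in\bC[[z]]^n$ and $\rho'\in\bC[[w]]^n$ be the unique solutions of
\[
\rho_i=R_{a_i}\big(z\,\partial_iP(\rho)\big) \qqand \rho'_i=R_{b_i}\big(w\,\partial_iQ(\rho')\big).
\]
Then $R_a(z)=P(\rho)$ and $R_b(w)=Q(\rho')$. If $\rho$ and $\rho'$ are regular for $P$ and $Q$, then
\begin{align}
K_{a,b}(z,w)=\one^\tr(I-DM)^{-1}D\one \label{eq:scalar}
\end{align}
in the fraction field of $\bC[[z,w]]$, where
\begin{align}
D=\diag\Big(K_{a_i,b_i}\big(z\,\partial_iP(\rho),w\,\partial_iQ(\rho')\big)\Big),\qquad
1+M_{ij}=\Big(1+\frac{m^P_{ij}(\rho)}{z}\Big)\Big(1+\frac{m^Q_{ij}(\rho')}{w}\Big). \label{eq:M}
\end{align}
With or without regularity, $K_{a,b}=zw\sum_iq_i\hat q_i\eta_i$, where $\eta$ is the unique solution of
\begin{align}
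\eta_i=\gamma_i\Big(p_i\hat p_i+\sum_jA_{ij}\eta_j\Big),\qquad A_{ij}=H_{ij}\hat H_{ij}+z\,p_iq_j\hat H_{ij}+w\,H_{ij}\hat p_i\hat q_j. \label{eq:divfree}
\end{align}
Here $H,p,q$ belong to $P$ at $\rho$, $\hat H,\hat p,\hat q$ belong to $Q$ at $\rho'$, and $\gamma_i=\Gamma_{a_i,b_i}(z\partial_iP(\rho),1,w\partial_iQ(\rho'))$.
\end{thm}
\begin{proof}
Apply Theorem \ref{thm:chain} with $\chi=(\ell,r)$ and $\zeta=\left(\begin{smallmatrix}z&1\\0&w\end{smallmatrix}\right)$. For $Q^{\op}$ use the transpose of the network for $Q$, so that $H'=\hat H^\tr$, $p'=\hat q^\tr$ and $q'=\hat p^\tr$. Each label occurs once on each side. Hence $\rho$, $\rho'$ and $\eta$ are diagonal when indexed by labels, $H_{ii}=0$, and $G_{[i]}=zp_iq_i=z\partial_iP(\rho)$. The right side is similar. Equations (\ref{eq:marginal}) and (\ref{eq:linear}) become the equations for $\rho,\rho'$ and (\ref{eq:divfree}).

In the regular case $A_{ij}=zw\,p_i\hat p_i\,M_{ij}\,q_j\hat q_j$. So the column with entries $e_i=zw\,q_i\hat q_i\eta_i$ satisfies $e=D(\one+Me)$. The matrix $I-DM$ is diagonally similar to $I-\diag(\gamma_i)A$. The latter has unipotent constant term, because $H$ is strictly triangular. Thus $I-DM$ is invertible, and (\ref{eq:scalar}) follows.
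\end{proof}

\begin{cor}
\label{cor:order}
Let $(a_1,b_1),\ldots,(a_n,b_n)$ be bi-free with $\varphi(a_i)\varphi(b_i)\neq0$ for all $i$. Then (\ref{eq:order}) holds for every permutation $\sigma$.
\end{cor}
\begin{proof}
For $P=x_1\cdots x_n$ we have $\rho_i\partial_iP(\rho)=P(\rho)$ and $m^P_{ij}(\rho)=\epsilon_{ij}/P(\rho)$. Hence
\[
c_{a_i}\big(z\partial_iP(\rho)\big)=zP(\rho)=c_a(z) \qqand \frac{m^P_{ij}(\rho)}{z}=\frac{\epsilon_{ij}}{c_a(z)}.
\]
The same holds on the right with $\epsilon'$. Substitute $c_a^{\inv}(z)$ and $c_b^{\inv}(w)$ for $z$ and $w$ in (\ref{eq:scalar}). By (\ref{eq:transforms}), $D$ becomes $\frac{zw}{1+z+w}\Lambda$ and $M$ becomes $\frac{1+z+w}{zw}C$. Thus
\[
S_{a,b}=1+\one^\tr(I-\Lambda C)^{-1}\Lambda\one.
\]
The formula for the determinant of a rank one perturbation turns this into (\ref{eq:order}).
\end{proof}

\begin{rem}
If $\sigma$ is the identity, then $C=\epsilon$. Both matrices in (\ref{eq:order}) are triangular, and the quotient is $\prod_iS_{a_i,b_i}$. If instead $P=x_1+x_2$ and $Q=x_1x_2$, substituting $c_b^{\inv}(w)$ for $w$ gives $M=\epsilon'/w$, and (\ref{eq:scalar}) becomes the $T$-transform identity. This recovers \cite[Theorems 3.5 and 4.5]{S2016-1}.

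For $P=Q=x_1x_2$ and arbitrary means, (\ref{eq:divfree}) gives
\[
\frac{K_{a_1a_2,b_1b_2}(z,w)}{zw}=\rho_2\rho_2'\,\gamma_1+\rho_1\rho_1'\,\gamma_2+(1+z\rho_1\rho_2+w\rho_1'\rho_2')\,\gamma_1\gamma_2.
\]
When the means are $1$, the series $z\rho_1$ and $z\rho_2$ are the generating series of the pinched convolutions of \cite{NS1997}.
\end{rem}

Our converse statements use the following examples. Given $\xi,\xi',\lambda\in\bC^n$, the \emph{test family} is the family whose only non-zero cumulants are
\[
\kappa_1(a_i)=\xi_i,\qquad \kappa_1(b_i)=\xi'_i,\qquad \kappa_{1,1}(a_i,b_i)=\lambda_i.
\]
These cumulants define a functional on the free algebra, and the pairs are bi-free with respect to it. For this family $\rho=\xi$, $\rho'=\xi'$ and
\begin{align}
D_{ii}=zw\,\lambda_i\,\partial_iP(\xi)\,\partial_iQ(\xi'). \label{eq:test}
\end{align}

The matrices (\ref{eq:M}) are defined for arbitrary polynomials, but the formula (\ref{eq:scalar}) singles out the read-once ones. Let $\overline P$ denote $P$ with conjugated coefficients.

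\begin{prop}
\label{prop:maximal}
Let $P$ be a polynomial with a regular point $\xi\in\bC^n$. Suppose that (\ref{eq:scalar}) holds, whenever its right side is defined, for $Q=\overline P$ and for every read-once $Q$. Then $P$ is read-once.
\end{prop}
\begin{proof}
For a non-empty word $\omega$, let $f_\omega$ and $g_\omega$ be its coefficients on the left and right sides of (\ref{eq:normal}). The right side may now be an infinite series. Define $f'_\omega$ and $g'_\omega$ likewise for $Q$ at a regular point $\xi'$, and use a test family.

A bi-non-crossing pairing that joins only left nodes to right nodes must join the $k^{\mathrm{th}}$ left node to the $k^{\mathrm{th}}$ right node. Hence $\kappa_{1,1}(a,b)=\sum_\omega f_\omega f'_\omega\lambda^\omega$, where $\lambda^\omega$ is $\omega$ evaluated at $\lambda$. For small $\lambda$, comparing coefficients of $zw$ in (\ref{eq:scalar}) gives
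\[
\sum_\omega f_\omega f'_\omega\lambda^\omega=\sum_\omega g_\omega g'_\omega\lambda^\omega.
\]
Take $Q=\overline P$ and $\xi'=\overline\xi$. Then only finitely many $g_\omega$ are non-zero, and $\sum|f_\omega|^2=\sum|g_\omega|^2$. In particular the directed graph of $m^P(\xi)$ has no cycles, so this matrix is strictly triangular in a suitable order. The $g_\omega$ are therefore the coefficients at $\xi$ of a read-once polynomial $P_0$. Taking $Q=\overline{P_0}$ gives $\sum f_\omega\overline{g_\omega}=\sum|g_\omega|^2$. Hence $\sum|f_\omega-g_\omega|^2=0$, and $P-P_0$ is constant.
\end{proof}

\section{Identities between Bi-Free Convolutions}
\label{sec:identities}

By (\ref{eq:known}), the pairs $(a_1a_2,b_1b_2)$ and $(a_2a_1,b_2b_1)$ have the same two-band distribution. We now find every identity of this kind.

\begin{defn}
A \emph{read-once pair} is a pair $(P,Q)$ of read-once polynomials such that every variable occurs in both. Suppose that, for a non-empty set $J$ of indices,
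\[
P=P_0\big(P_1(x_J),x_{J^c}\big) \qqand Q=Q_0\big(Q_1(x_J),x_{J^c}\big),
\]
where $(P_0,Q_0)$ and $(P_1,Q_1)$ are read-once pairs. Replacing $(P_1,Q_1)$ by $(P_1^{\op},Q_1^{\op})$ is called a \emph{flip}.
\end{defn}

Distinct monomials of a read-once polynomial involve distinct sets of variables. So both members of a read-once pair are regular at a generic point of $\bC^n$.

\begin{thm}
\label{thm:flips}
For read-once pairs $(P,Q)$ and $(\tilde P,\tilde Q)$ in $n$ variables, the following are equivalent.
\begin{enumerate}
\item They produce the same two-band distribution from every family of $n$ bi-free pairs.
\item They do so from every family of $n$ bi-free pairs of commuting unitaries in a $C^*$-probability space.
\item They are related by a finite sequence of flips.
\end{enumerate}
If all four polynomials are products of the $n$ variables, each flip may be taken to reverse, on both sides, a set of factors that is consecutive on both sides.
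\end{thm}

The proof reduces to a question about matrices. A non-empty set $J$ of indices is a \emph{module} of a matrix $M$ if, for each $k\notin J$, neither $M_{jk}$ nor $M_{kj}$ depends on $j\in J$. In that case let $M^J$ be $M$ with its $J\times J$ block transposed. The set of all indices is always a module.

Write $A\sim\tilde A$ if $A$ is conjugate by an invertible diagonal matrix to $\tilde A$ or to $\tilde A^\tr$. We use the following special case of a theorem of Chatterjee, Ghosh, Gurjar and Raj.

\begin{thm}[{\cite[Theorem 1.1]{CGGR2025}}]
\label{thm:minors}
Let $A$ and $\tilde A$ be square matrices over a field, with no zero entries and with equal corresponding principal minors. Then $A$ can be carried to a matrix $A'\sim\tilde A$ by finitely many operations
\begin{align}
\begin{pmatrix}A_1&u_1v_2^\tr\\u_2v_1^\tr&A_2\end{pmatrix}\longmapsto\begin{pmatrix}A_1&u_1u_2^\tr\\v_2v_1^\tr&A_2^\tr\end{pmatrix}. \label{eq:cut}
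\end{align}
Each operation refers to a partition of the indices into two non-empty sets, and $u_1,u_2,v_1,v_2$ are columns.
\end{thm}

\begin{lem}
\label{lem:modules}
Let $M$ and $\tilde M$ be $n\times n$ matrices over a field, with zero diagonals and no entry equal to $-1$. If $W_M(t)=W_{\tilde M}(t)$ for commuting variables $t_1,\ldots,t_n$, then $\tilde M$ is obtained from $M$ by successively transposing modules.
\end{lem}
\begin{proof}
Put $D=\diag(t_i)$, $f=\det(I-D(M+\one\one^\tr))$ and $g=\det(I-DM)$, so that $1-W_M=f/g$. Both polynomials have degree at most one in each variable, and
\[
f=1-\sum_it_i+\sum_{i<j}\big(1-(1+M_{ij})(1+M_{ji})\big)t_it_j+\cdots.
\]
In a non-trivial factorization of $f$, the factors would involve disjoint sets of variables. Some $t_it_j$ would then have coefficient $1$, contrary to the hypothesis on the entries. So $f$ is irreducible. It does not divide $g$, since the quotient would be constant while $g$ has no linear terms. From $f\tilde g=\tilde fg$ we therefore get $f=\tilde f$ and $g=\tilde g$.

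Adjoin an index $0$ and form the bordered matrix
\[
M^\sharp=\begin{pmatrix}1&\one^\tr\\ \one&M+\one\one^\tr\end{pmatrix}.
\]
Its principal minors avoiding $0$ are those of $M+\one\one^\tr$, and its principal minors containing $0$ are those of $M$. Up to sign these are the coefficients of $f$ and $g$. Hence Theorem \ref{thm:minors} applies to $M^\sharp$ and $\tilde M^\sharp$.

The operation (\ref{eq:cut}) respects $\sim$. Indeed, rescaling the four columns changes the result by a diagonal conjugation. Conjugating the input by $D_1\oplus D_2$ conjugates the result by $D_1\oplus D_2^{-1}$. Transposing the input, or exchanging the two sets, transposes the result.

Inductively, we may thus assume that each operation is applied to a bordered matrix $L^\sharp$, with $0$ in the first set. Let $J$ be the second set. Row $0$ and column $0$ consist of ones, so we may take $u_2=v_2=\one$. This says that $J$ is a module of $L$, and the result of the operation is $(L^J)^\sharp$. At the end $L^\sharp\sim\tilde M^\sharp$. Diagonally conjugate bordered matrices are equal, so $\tilde M$ is $L$ or $L^\tr$.
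\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flips}]
Each two-band moment of the output is a fixed polynomial in finitely many two-band moments of the inputs. For fixed $k$, consider the vectors of moments $\int s^it^j\,d\mu$, with $0\leq i,j\leq k$ and $(i,j)\neq(0,0)$, of probability measures $\mu$ on $\mathbb T^2$. They form a convex set. This set lies in no complex affine hyperplane, so it is Zariski dense. Any $n$ such measures are the distributions of bi-free pairs of commuting unitaries, by the Hilbert space construction of \cite{V2014}. Hence (1) and (2) are equivalent.

To see that (3) implies (1), first let $J$ be the set of all indices. Reversing $P$ and $Q$ preserves $\rho$, $\rho'$ and $D$, and it transposes $M$. So the marginals and (\ref{eq:scalar}) are unchanged. This proves the claim for generic means, and hence for all means by polynomiality. For general $J$, the pair $(P_1(a_J),Q_1(b_J))$ and the pairs $(a_i,b_i)$ with $i\notin J$ form a bi-free family. The flip preserves the two-band distribution of each member of this family. By Theorem \ref{thm:scalar} for $(P_0,Q_0)$, it preserves that of the output.

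Now assume (1). The means of the outputs on test families show that $P=\tilde P$ and $Q=\tilde Q$ as functions on $\bC^n$. In particular their first derivatives agree. Fix regular points $\xi$ and $\xi'$, and let $M$ and $\tilde M$ be the matrices (\ref{eq:M}) at these points, over the field $\bF=\bC(z,w)$. They have zero diagonals and no entry $-1$. Since $\lambda$ in (\ref{eq:test}) is arbitrary, (\ref{eq:scalar}) gives $W_M=W_{\tilde M}$ as rational functions of commuting variables over $\bF$. By Lemma \ref{lem:modules}, $\tilde M$ arises from $M$ by transposing modules.

We show that each such step is realized by a flip. The functions $1/z$, $1/w$ and $1/(zw)$ are linearly independent, so $M_{ij}$ determines $m^P_{ij}(\xi)$ and $m^Q_{ij}(\xi')$. A module $J$ of $M$ is thus a module of both these matrices. Let $m$ be either of them. Let $m_1$ be its $J\times J$ block, and let $m_0$ be its principal submatrix on $J^c$ together with one element of $J$. Grouping the letters of a word into maximal runs from $J$ gives, for non-commuting variables $t_i$,
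\[
W_m(t)=W_{m_0}\big(W_{m_1}(t_J),t_{J^c}\big) \qqand W_{m^J}(t)=W_{m_0}\big(W_{m_1}(t_J)^{\op},t_{J^c}\big).
\]
Both $m_0$ and $m_1$ are strictly triangular in a suitable order, so $W_{m_0}$ and $W_{m_1}$ are read-once. By (\ref{eq:normal}), there is a flip that replaces $M$ by $M^J$ and preserves the values and first derivatives at $\xi$ and $\xi'$. After all the steps we have a read-once pair with the same values, first derivatives and matrix as $(\tilde P,\tilde Q)$. By (\ref{eq:normal}) it equals $(\tilde P,\tilde Q)$.

For products take $\xi=\xi'=(1,\ldots,1)$. Then $m^P=\epsilon$ and $m^Q=\epsilon'$. Their modules are the sets of consecutive factors, and transposing such a module reverses it.
\end{proof}

Finally we show that a scalar transform in the style of (\ref{eq:known}) cannot replace the matrix in (\ref{eq:scalar}), even for test families. Let $(P,Q)$ be a read-once pair, and let $M$ be the matrix (\ref{eq:M}) at regular points $\xi,\xi'\in\bC^n$. Call $(P,Q)$ \emph{linearizable} if there are $f,f_1,\ldots,f_n\in t\,\bF[[t]]$, with $\bF=\bC(z,w)$ and $f'(0)=1$, such that
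\[
f\big(W_M(t_1,\ldots,t_n)\big)=f_1(t_1)+\cdots+f_n(t_n)
\]
for commuting variables $t_i$. For example, taking logarithms in (\ref{eq:known}) and normalizing gives identities of this form.

\begin{prop}
\label{prop:linearizable}
A read-once pair is linearizable if and only if both of the following hold:
\begin{enumerate}
\item up to additive constants, each of $P$ and $Q$ is a sum or a product of affine functions of single variables;
\item if both are products, their orders are equal or opposite.
\end{enumerate}
\end{prop}
\begin{proof}
We may assume $n\geq2$. If the pair is linearizable, the coefficient of $t_it_j$ gives $M_{ij}+M_{ji}=-f''(0)$ for $i\neq j$. Hence the three quantities
\[
\alpha=m^P_{ij}+m^P_{ji},\qquad \alpha'=m^Q_{ij}+m^Q_{ji},\qquad m^P_{ij}m^Q_{ij}+m^P_{ji}m^Q_{ji}
\]
do not depend on $i\neq j$. By strict triangularity, $m^P=\alpha\epsilon$ and $m^Q=\alpha'\epsilon'$, where $\epsilon$ and $\epsilon'$ are the indicator matrices of two total orders. Now $W_0=\sum_it_i$, and $1+\alpha W_{\alpha\epsilon}$ is the ordered product of the factors $1+\alpha t_i$. So (\ref{eq:normal}) gives (1). If $\alpha\alpha'\neq0$, the third quantity shows that the two orders agree on all pairs of indices or on none, which is (2).

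Conversely, under (1) and (2) we can renumber so that $M_{ij}=\mu$ for $i<j$ and $M_{ij}=\nu$ for $i>j$, where either $\mu\neq\nu$ or $\mu=\nu=0$. In the second case $W_M=\sum_it_i$. In the first case,
\[
\frac{1+\mu W_M}{1+\nu W_M}=\prod_{i=1}^n\frac{1+\mu t_i}{1+\nu t_i}.
\]
For $n=2$ this follows from $W_M=(t_1+t_2+(\mu+\nu)t_1t_2)/(1-\mu\nu t_1t_2)$. It extends by induction, because $\{1,\ldots,n-1\}$ is a module. Taking logarithms and dividing by $\mu-\nu$ completes the proof.
\end{proof}

\end{document}
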